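\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introEmb}{Theorem~\ref{thm:embeddings}}
\newtheorem*{introATR}{Theorem~\ref{thm:ATR}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rca}{\mathbf{RCA}}
\newcommand{\isigma}{\mathbf{I\Sigma}^0}
\newcommand{\lo}{\mathsf{LO}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\rng}{\operatorname{rng}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cat}{{}^\frown}
\newcommand{\nsum}{\mathbin{\#}}

\title{Ackermann and Goodstein take a shortcut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aguilera, Freund, Rathjen and Weiermann have shown that a Goodstein principle for the Ackermann function is equivalent to arithmetical transfinite recursion. Their proof rests on two embeddings between the Veblen hierarchy and an extension of the Ackermann function to linear orders. We give a short proof of these results, with the same bounds and the same base theory. Both embeddings follow from one elementary lemma, once suitable binary operations on Ackermann terms have been found.
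\end{abstract}

\maketitle

\section{Introduction}

Write a natural number in hereditary exponential notation, raise the base, subtract one, and repeat. R.~Goodstein~\cite{goodstein} proved that this process always arrives at zero, and L.~Kirby and J.~Paris~\cite{kirby-paris} showed that Peano arithmetic is too weak to establish this fact. If the coefficients are allowed to move along with the base, one obtains set existence principles in the sense of reverse mathematics (see~\cite{simpson} for background). This was discovered by J.~Aguilera, A.~Freund, M.~Rathjen and A.~Weiermann~\cite{AFRW}. Their main result says that a notation based on the Ackermann function leads to arithmetical transfinite recursion. The present paper gives a simpler proof.

We begin with the relevant notions from~\cite{AFRW}, which build on work of M.~Abrusci, J.-Y.~Girard and J.~van~de~Wiele~\cite{AGW,girard-pi2}. Linear orders and their embeddings form a category~$\lo$. The finite orders $n=\{0,\dots,n-1\}$ span a full subcategory~$\nat$. A notation for numbers is modelled by a functor: the set $D(n)$ collects the numbers that can be written with coefficients below~$n$, and $D(f)$ replaces each coefficient by its image under~$f$.

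\begin{definition}\label{def:dilator}
A functor $D:\nat\to\lo$ is called a Goodstein dilator if
\begin{enumerate}[label=(\roman*)]
\item each $D(n)$ is an initial segment of~$\mathbb N$ with its usual order,
\item $D$ preserves pullbacks, i.\,e.~if morphisms $f,g,h$ with a common codomain satisfy $\rng(h)=\rng(f)\cap\rng(g)$, then $\rng(D(h))=\rng(D(f))\cap\rng(D(g))$,
\item $0\in D(0)$, and $D(f)(0)=0$ holds for each empty function $f:0\to n$.
\end{enumerate}
\end{definition}

The successive changes of coefficients are subject to a well foundedness condition:

\begin{definition}\label{def:system}
Let $b:\mathbb N\to\mathbb N$ be non-decreasing with $b(0)>0$. Consider morphisms $c_i:b(i)\to b(i+1)$ and their composites $c_{ij}:b(i)\to b(j)$ for $i\leq j$. One calls $(b,c)$ a Goodstein system if, whenever $d:\mathbb N\to\mathbb N$ satisfies $d(i)<b(i)$ for all~$i$, each infinite $Y\subseteq\mathbb N$ has elements $i<j$ with $c_{ij}(d(i))\leq d(j)$.

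Given a Goodstein dilator~$D$ and $m\in D(b(0))$, the Goodstein sequence $G=G^D_{b,c,m}$ starts with $G(0)=m$ and continues with
\begin{equation*}
G(i+1)=\begin{cases}
D(c_i)(G(i))-1 & \text{if $G(i)>0$},\\
0 & \text{if $G(i)=0$}.
\end{cases}
\end{equation*}
The extended Goodstein theorem for~$D$ asserts that $G^D_{b,c,m}$ attains the value zero, for all Goodstein systems $(b,c)$ and all $m\in D(b(0))$.
\end{definition}

Now put $F_0(n)=n+1$ and $F_{b+1}(n)=F_b^{1+n}(n)$, where the superscript counts iterations. To know that these functions are total, we add the principle~$\isigma_2$ of \mbox{$\Sigma^0_2$-induction} to the usual base theory~$\rca_0$. The Ackermann function $b\mapsto F_b(1)$ gives rise to a Goodstein dilator~$A$ with $A(b)=\{0,\dots,F_b(1)-1\}$, whose action on morphisms is recalled in Definition~\ref{def:A}. Taking direct limits, one obtains an order~$\overline A(X)$ for each linear order~$X$.

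The latter is to be compared with the notation system $\varphi_{1+X}0$ for the Veblen hierarchy. Here $1+X$ results from~$X$ by adding a least element~$0$, and $2+X$ has a further element $-1<0$. Products are ordered lexicographically, with priority on the first component. We will prove Theorems~3.20 and~3.21 of~\cite{AFRW} (all such numbers refer to the arXiv version), which read as follows.

\begin{introEmb}[$\rca_0+\isigma_2$]
Each linear order~$X$ admits order embeddings
\begin{equation*}
\overline A(X)\to\varphi_{1+X}0\to\overline A((2+X)\times\mathbb N).
\end{equation*}
\end{introEmb}

\begin{introATR}
Over $\rca_0+\isigma_2$, each of the following implies the others:
\begin{enumerate}[label=(\roman*)]
\item arithmetical transfinite recursion,
\item $\overline A(X)$ is well founded for every well order~$X$,
\item the extended Goodstein theorem for~$A$.
\end{enumerate}
\end{introATR}

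The difficulty lies in the second embedding. In~\cite{AFRW}, which contains the only proof known to us, the image of a Veblen term is assembled from a chain of iterated subterms, with a counter attached to each link. Four lemmas control these chains and counters. A long simultaneous induction then shows that the images are legal terms and that they are ordered correctly (see Definition~3.11 to Proposition~3.19 of the cited paper).

Our idea is to do the work in the target order, without reference to Veblen terms. For any linear order~$Z$, we define total binary operations $f_z$ on $\overline A(Z\times\mathbb N)$, one for each $z\in Z$. To compute $f_z(p,q)$, one rounds up the maximum of $p$ and~$q$ at position~$z$ and then appends~$q$. These operations resemble Veblen functions without fixed points: the value exceeds both arguments, it increases with~$q$, and the elements below it are closed under all operations with smaller index. Nothing else is needed to see that Veblen terms can be evaluated in an order preserving way (Lemma~\ref{lem:embedding}). In particular, there are no chains of subterms and no simultaneous induction. When the roles of the two term systems are exchanged, the same lemma yields the first embedding.

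Let us say what is taken from earlier work. The closest precedent for Lemma~\ref{lem:embedding} is Freund's theorem~\cite{freund} that $\varphi_{1+X}0$ is a minimal Bachmann-Howard fixed point. We do not use this theorem, but we borrow from~\cite{freund} the method of decomposing terms and arguing by induction on their combined length. The three cases of that induction are also familiar from path orders in term rewriting~\cite{dershowitz}. The new ingredient is the construction of the operations~$f_z$ in Proposition~\ref{prop:A-closed}. It replaces the counters from~\cite{AFRW} by a single number that can be read off the arguments. Our proof of Lemma~\ref{lem:intervals} uses an induction that Aguilera, F.~Pakhomov and Weiermann~\cite[Section~3]{APW} have applied to a different hierarchy. Section~\ref{sect:limits} presents the argument of~\cite[Section~2]{AFRW} in lighter notation. No result of~\cite{AFRW} is assumed. The proofs of the two theorems quote only three facts about the Veblen hierarchy, which are quoted in~\cite{AFRW} as well: see (V1) to~(V3) in Section~\ref{sect:Ackermann-Veblen}.

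\section{Goodstein sequences and direct limits}\label{sect:limits}

In this section we extend a Goodstein dilator~$D$ to arbitrary linear orders. We then describe Goodstein systems as chains of finite subsets of a well order. From this viewpoint, a Goodstein sequence repeatedly passes to the largest smaller element that is available, which links its termination to well foundedness.

For a finite subset $a$ of a linear order~$X$, let $e_a:|a|\to X$ be the increasing enumeration. Given $a\subseteq a'$, let $\iota_a^{a'}:|a|\to|a'|$ be determined by $e_a=e_{a'}\circ\iota_a^{a'}$. Quotients by decidable equivalence relations are available in~$\rca_0$, as each class can be represented by its member with least code.

\begin{definition}[$\rca_0$]\label{def:extension}
Consider all pairs $(a,\sigma)$ with finite $a\subseteq X$ and $\sigma\in D(|a|)$. To compare $(a,\sigma)$ with $(a',\sigma')$, pick a finite set $u$ with $a\cup a'\subseteq u\subseteq X$ and compare the numbers
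\begin{equation*}
D(\iota_a^u)(\sigma)\quad\text{and}\quad D(\iota_{a'}^u)(\sigma').
\end{equation*}
The outcome is the same as for $u=a\cup a'$, since $D(\iota_{a\cup a'}^u)$ is an embedding. We thus get a decidable linear preorder. Let $\overline D(X)$ be the associated linear order, and write $[a,\sigma]$ for the class of $(a,\sigma)$.
\end{definition}

If $(a,\sigma)$ and $(a',\sigma')$ lie in one class, then so does a pair with first component $a\cap a'$, because $D$ preserves pullbacks. Hence each class contains exactly one pair whose first component is minimal under inclusion. These are the pairs of full support that serve as elements in~\cite[Definition~2.3]{AFRW}, so the two definitions give isomorphic orders.

For fixed~$a$, the map $\sigma\mapsto[a,\sigma]$ is an isomorphism from $D(|a|)$ onto a suborder $D_a$ of~$\overline D(X)$, and $a\subseteq a'$ entails $D_a\subseteq D_{a'}$. By Definition~\ref{def:dilator}(iii) we have $[a,0]=[\emptyset,0]$ for all~$a$, so that this is the least element of~$\overline D(X)$.

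A chain $a_0\subseteq a_1\subseteq\dots$ of non-empty finite subsets of~$X$ is said to induce the pair $(b,c)$ with $b(i)=|a_i|$ and $c_i=\iota_{a_i}^{a_{i+1}}$.

\begin{lemma}[$\rca_0$]\label{lem:chains}
The Goodstein systems are precisely the pairs that are induced by chains in well orders.
\end{lemma}
\begin{proof}
If $(b,c)$ is induced by a chain in~$X$, we have $e_{a_j}\circ c_{ij}=e_{a_i}$ and hence
\begin{equation*}
c_{ij}(d(i))\leq d(j)\quad\Leftrightarrow\quad e_{a_i}(d(i))\leq_X e_{a_j}(d(j)).
\end{equation*}
When $X$ is a well order, the elements $e_{a_i}(d(i))$ cannot descend along an infinite set~$Y$. So $(b,c)$ is a Goodstein system.

Conversely, let a Goodstein system $(b,c)$ be given. We preorder the pairs $(i,n)$ with $n<b(i)$, by comparing $(i,n)$ and $(j,n')$ as $c_{ik}(n)$ and $c_{jk}(n')$ for any $k\geq i,j$. Let $X$ be the quotient, and let $a_i$ consist of the classes of the pairs $(i,n)$ with $n<b(i)$. These sets form a chain with union~$X$ that induces $(b,c)$. Suppose that $x_0>x_1>\dots$ descends in~$X$. Pick $i(0)<i(1)<\dots$ with $x_k\in a_{i(k)}$, and let $Y$ be the set of these indices. Define $d(i(k))$ as the position of $x_k$ in~$a_{i(k)}$, and put $d(i)=0$ for $i\notin Y$. By the equivalence above, $d$ and $Y$ violate Definition~\ref{def:system}.
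\end{proof}

We can now recover~\cite[Theorem~2.8]{AFRW}.

\begin{theorem}[$\rca_0$]\label{thm:Goodstein}
The extended Goodstein theorem holds for a Goodstein dilator~$D$ if, and only if, $\overline D(X)$ is well founded for every well order~$X$.
\end{theorem}
\begin{proof}
Let $(b,c)$ be induced by a chain $a_0\subseteq a_1\subseteq\dots$ in~$X$. For $G=G^D_{b,c,m}$ we put $t_i=[a_i,G(i)]$. In view of $t_i=[a_{i+1},D(c_i)(G(i))]$, the recursive clause for~$G$ says:
\begin{equation}\label{eq:step}\tag{$*$}
\text{if $G(i)>0$, then $t_{i+1}$ is the largest element of $D_{a_{i+1}}$ below~$t_i$.}
\end{equation}
So if $G$ avoids zero, then $t_0,t_1,\dots$ descends in~$\overline D(X)$. By Lemma~\ref{lem:chains}, this proves the implication from right to left.

For the other implication, assume that $X$ is a well order and that $s_0>s_1>\dots$ descends in~$\overline D(X)$. Then $X$ is non-empty, since $\overline D(\emptyset)\cong D(0)\subseteq\mathbb N$ is well founded. We can thus choose a chain with $s_i\in D_{a_i}$ for all~$i$. It induces a Goodstein system $(b,c)$. Take $m$ with $s_0=[a_0,m]$, so that $t_0=s_0$. Whenever we have $t_i\geq s_i$, the element $s_{i+1}\in D_{a_{i+1}}$ lies below~$t_i$. Then $t_i$ is not the least element of $\overline D(X)$, so that we get $G(i)>0$, and~\eqref{eq:step} yields $t_{i+1}\geq s_{i+1}$. By induction, $G$ avoids zero.
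\end{proof}

\begin{example}
Let $D(n)=\{0,\dots,2^n-1\}$, and let $D(f)$ apply~$f$ to the exponents in binary expansions. This is a Goodstein dilator, as the range of $D(f)$ consists of the numbers with all exponents in~$\rng(f)$. Applying $e_a$ to the exponents of~$\sigma$, we identify $[a,\sigma]$ with a finite descending sequence in~$X$. Hence $\overline D(X)$ is the lexicographic order $2^X$ on such sequences. Over~$\rca_0$, arithmetical comprehension holds precisely if $2^X$ is well founded for all well orders~$X$ (see~\cite{girard87} and~\cite[Theorem~2.6]{hirst}). It is thus equivalent to the extended Goodstein theorem for~$D$, as stated in~\cite[Theorem~2.9]{AFRW}.
\end{example}

\section{From Ackermann to Veblen and back}\label{sect:Ackermann-Veblen}

In this section we first describe $\overline A(X)$ as a set of terms. We then prove a general embedding lemma and check that it applies to Ackermann and Veblen terms, in both directions. The theorems from the introduction follow at the end.

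The functions $F_b$ are total by $\Pi^0_2$-induction on~$b$, which is provided by~$\isigma_2$. Another induction gives $n<F_b(n)$, and in particular $F_b(1)<F_b(F_b(1))=F_{b+1}(1)$. A number $m>0$ and a sequence $\langle(b_i,n_i)\rangle_{i<k}$ of pairs of numbers determine
\begin{equation*}
m_0=m\qquad\text{and}\qquad m_{i+1}=F_{b_i}^{1+n_i}(m_i).
\end{equation*}
We call the sequence an $m$-normal form with value~$m_k$ if we have $b_0>\dots>b_{k-1}$ and $n_i<m_i$ for all $i<k$. Let $S(b,m)$ be the set of $m$-normal forms with $b_i<b$ for all~$i<k$. It is ordered lexicographically. Here and below, a sequence precedes its proper extensions, and $\cat$ denotes concatenation.

\begin{lemma}[$\rca_0+\isigma_2$]\label{lem:intervals}
Taking values is an order isomorphism from $S(b,m)$ onto the interval $[m,F_b(m))$ of natural numbers.
\end{lemma}
\begin{proof}
We use induction on~$b$, for all~$m$ at once. The set $S(0,m)$ contains just the empty sequence, which has value~$m$. The order $S(b+1,m)$ begins with $S(b,m)$ and continues with the blocks
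\begin{equation*}
\{(b,n)\cat\tau\,|\,\tau\in S(b,F_b^{1+n}(m))\}\qquad\text{for $n=0,\dots,m-1$}.
\end{equation*}
Inductively, these $1+m$ pieces are mapped isomorphically onto the consecutive intervals $[F_b^j(m),F_b^{j+1}(m))$ for $j=0,\dots,m$. Their union is $[m,F_{b+1}(m))$.
\end{proof}

So each positive number is the value of a unique $1$-normal form. This is its Ackermann normal form in the sense of~\cite{AFRW}, where the notion is credited to T.~Arai~\cite{arai}. The numbers $n_i$ in a normal form are smaller than its value, which permits the following recursion.

\begin{definition}[$\rca_0+\isigma_2$]\label{def:A}
Let $A(b)=\{0,\dots,F_b(1)-1\}$. For a morphism $f:b\to b'$ we put $A(f)(0)=0$ and
\begin{equation*}
A(f)(m)=F_{f(b_{k-1})}^{1+A(f)(n_{k-1})}\circ\dots\circ F_{f(b_0)}^{1+A(f)(n_0)}(1)
\end{equation*}
when $m\in A(b)$ has $1$-normal form $\langle(b_i,n_i)\rangle_{i<k}$.
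\end{definition}

Next, we replace numbers by terms. A raw term over a linear order~$X$ is either the symbol~$0$ or a finite sequence $\langle(x_i,s_i)\rangle_{i<k}$ with $x_i\in X$ and raw terms~$s_i$. We call $x_0,\dots,x_{k-1}$ the indices of this sequence, and we write $1$ for the empty sequence. The raw term $0$ is least. Sequences are compared lexicographically, where entries $(x,s)$ are compared first by~$x$ and then, recursively, by~$s$.

To see that this is a decidable linear order, spell out each sequence as the word $x_0s_0\dots x_{k-1}s_{k-1}1$, with two new letters $0<1$ below~$X$. This is Polish notation with binary symbols $x\in X$ and constants $0,1$. So none of these words properly extends another, and our order is just the alphabetical order of words. The following is the term system of~\cite[Definition~3.6]{AFRW}.

\begin{definition}[$\rca_0$]
The order $\widehat A(X)$ of Ackermann terms consists of $0$ and of the raw terms $\langle(x_i,s_i)\rangle_{i<k}$ with $x_0>\dots>x_{k-1}$ such that each $s_i$ is an Ackermann term below $\langle(x_j,s_j)\rangle_{j<i}$. For an embedding $f:X\to Y$, the map $\widehat A(f)$ applies $f$ to all letters from~$X$.
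\end{definition}

This change of letters preserves and reflects the order of raw terms, and hence the property of being an Ackermann term. So $\widehat A$ is a functor, and the range of $\widehat A(f)$ consists of the terms in $\widehat A(Y)$ whose letters from~$Y$ all lie in~$\rng(f)$. In particular, $\widehat A$ preserves pullbacks.

\begin{proposition}[$\rca_0+\isigma_2$]\label{prop:terms}
Definition~\ref{def:A} yields a Goodstein dilator, and we have $\overline A(X)\cong\widehat A(X)$ for each linear order~$X$.
\end{proposition}
\begin{proof}
We translate between numbers and raw terms over~$\mathbb N$, by setting $\nu(0)=0$, $\val(0)=0$ and
\begin{align*}
\nu(m)&=\langle(b_i,\nu(n_i))\rangle_{i<k}\quad\text{if $m$ has $1$-normal form $\langle(b_i,n_i)\rangle_{i<k}$},\\
\val(\langle(b_i,s_i)\rangle_{i<k})&=F_{b_{k-1}}^{1+\val(s_{k-1})}\circ\dots\circ F_{b_0}^{1+\val(s_0)}(1).
\end{align*}
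Induction on~$m$ gives $\val(\nu(m))=m$. Moreover, $m<m'$ implies $\nu(m)<\nu(m')$. This follows from Lemma~\ref{lem:intervals} by induction on~$m'$, since the numbers $n_i$ in the normal forms of $m$ and $m'$ lie below~$m'$.

Consequently, a sequence $\langle(b_i,n_i)\rangle_{i<k}$ with $b_0>\dots>b_{k-1}$ is a $1$-normal form precisely if
\begin{equation*}
\nu(n_i)<\langle(b_j,\nu(n_j))\rangle_{j<i}\quad\text{for all $i<k$}.
\end{equation*}
Indeed, once the first $i$ entries are known to be the normal form of~$m_i$, the right side is $\nu(m_i)$, and the inequality says $n_i<m_i$. One direction of this criterion shows that $m\in A(b)$ entails $\nu(m)\in\widehat A(b)$, by induction on~$m$. The other shows that $t\in\widehat A(b)$ entails $t=\nu(\val(t))$ and $\val(t)\in A(b)$, by induction on~$t$. So $\nu:A(b)\to\widehat A(b)$ is an isomorphism with inverse~$\val$.

The recursion in Definition~\ref{def:A} amounts to $A(f)=\val\circ\widehat A(f)\circ\nu$. Hence $A$ is a functor that preserves pullbacks, and the other conditions in Definition~\ref{def:dilator} are immediate. Finally, put $j(a,\sigma)=\widehat A(e_a)(\nu(\sigma))$. For each finite $a\subseteq X$, this maps $A(|a|)$ isomorphically onto $\widehat A(a)\subseteq\widehat A(X)$. We also have $j(a,\sigma)=j(u,A(\iota_a^u)(\sigma))$ for $a\subseteq u$. Thus $j$ induces an embedding of $\overline A(X)$ into~$\widehat A(X)$. It is onto, because each term has finitely many letters.
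\end{proof}

Let us recall the Veblen terms that make up $\varphi_{1+X}0$ (see~\cite[Section~2]{rathjen-weiermann}). Such a term is a weakly decreasing list of principal terms, written as a sum, where the empty list is~$0$. A principal term has the form $\varphi_xs$, for $x\in 1+X$ and a Veblen term $s$ that is not itself a principal term $\varphi_yt$ with $y>x$. Lists are compared lexicographically, while principal terms obey
\begin{equation}\label{eq:Veblen}\tag{$\star$}
\varphi_xs<\varphi_yt\quad\Leftrightarrow\quad
\begin{cases}
s<\varphi_yt & \text{in case $x<y$},\\
s<t & \text{in case $x=y$},\\
\varphi_xs<t & \text{in case $x>y$}.
\end{cases}
\end{equation}
We quote the following facts, all of which are provable in~$\rca_0$:
\begin{enumerate}[label=(V\arabic*)]
\item If $X$ is a linear order, then so is $\varphi_{1+X}0$ (see~\cite[Section~2]{rathjen-weiermann}).
\item Each principal term satisfies $s<\varphi_xs$ (see~\cite[Lemma~3.1]{freund}).
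\item Arithmetical transfinite recursion holds precisely if $\varphi_{1+X}0$ is well founded for all well orders~$X$ (a theorem of H.~Friedman, see~\cite{rathjen-weiermann,marcone-montalban}).
\end{enumerate}
The natural sum $p\nsum q$ is obtained by merging the two lists of summands. Note that a comparison of weakly decreasing lists is decided by the largest summand whose multiplicities differ. So a term grows when summands are added, and $q<\tilde q$ implies $p\nsum q<p\nsum\tilde q$.

We now come to the core of the argument. The first of the following notions concerns the source of an embedding, the second its target.

\begin{definition}[$\rca_0$]\label{def:decomposable-closed}
Fix a linear order~$Z$. A linear order $P$ with least element~$0$ is called $Z$-decomposable if there are a length function $L:P\to\mathbb N$ and functions that assign a level $\lambda(s)\in Z$ and components $s',s''\in P$ to each $s\neq 0$, such that
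\begin{enumerate}[label=(D\arabic*)]
\item the components of $s$ lie below $s$ and have smaller length,
\item if $t',t''<s<t$, then we have $\lambda(s)<\lambda(t)$, or else $\lambda(s)=\lambda(t)$, $s'=t'$ and $s''<t''$.
\end{enumerate}
A non-empty linear order $Q$ is called $Z$-closed if there is a family of operations $f_z:Q\times Q\to Q$ for $z\in Z$, such that
\begin{enumerate}[label=(C\arabic*)]
\item $p,q<f_z(p,q)$,
\item $q<\tilde q$ implies $f_z(p,q)<f_z(p,\tilde q)$,
\item if $z<y$ and $w$ is a value of~$f_y$, then $p,q<w$ implies $f_z(p,q)<w$.
\end{enumerate}
\end{definition}

\begin{lemma}[$\rca_0$]\label{lem:embedding}
Any $Z$-decomposable order embeds into any $Z$-closed order.
\end{lemma}
\begin{proof}
With notation as above, pick any $o(0)\in Q$ and put
\begin{equation*}
o(s)=f_{\lambda(s)}(o(s'),o(s''))\quad\text{for $s\neq 0$},
\end{equation*}
by recursion on length. We show that $s<t$ implies $o(s)<o(t)$, by $\Pi^0_1$-induction on $L(s)+L(t)$. If $s\leq r$ holds for a component $r$ of~$t$, then the induction hypothesis and~(C1) give $o(s)\leq o(r)<o(t)$. Otherwise we have $s\neq 0$, and~(D2) applies. In case $\lambda(s)<\lambda(t)$ we use $s',s''<s<t$ to get $o(s'),o(s'')<o(t)$ inductively, and we conclude by~(C3). In the remaining case, levels and first components agree, while induction yields $o(s'')<o(t'')$. We conclude by~(C2).
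\end{proof}

Both of our term systems can be decomposed along their syntax:

\begin{proposition}[$\rca_0$]\label{prop:decomposable}
For each linear order~$X$,
\begin{enumerate}[label=(\alph*)]
\item the order $\widehat A(X)$ is $(1+X)$-decomposable,
\item the order $\varphi_{1+X}0$ is $(2+X)$-decomposable.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The term $1$ receives level~$0$ and components $0,0$. Any larger term has the form $t=t'\cat(x,t'')$, which defines its components and its level $\lambda(t)=x$. Here we have $t''<t'<t$. So (D1) holds if $L$ counts the letters other than~$0$.

Now assume $t',t''<s<t$. As nothing lies between $0$ and~$1$, we have $t=t'\cat(x,t'')$. Since $s$ lies between $t'$ and~$t$, it has the form $t'\cat(y,r)\cat v$ with $(y,r)<(x,t'')$. If $y<x$ or if $v$ is non-empty, then the last index $\lambda(s)$ of $s$ is below~$x$. Otherwise we have $s=t'\cat(x,r)$ with $r<t''$. This proves~(D2).

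(b) A principal term $t=\varphi_xr$ receives level~$x$ and components $t'=0$ and $t''=r$. A term $t$ with several summands receives level~$-1$; we let $t'$ be its first summand and $t''$ the sum of the others. Let $L$ count the occurrences of~$\varphi$. Then (D1) follows from~(V2) and the fact that adding summands increases a term.

Assume $t',t''<s<t$. If $t$ has several summands, then $t'<s<t$ forces $s$ to begin with the summand~$t'$ and to continue with a non-empty sum $s''<t''$. If $t$ is principal and $s$ is not, we have $\lambda(s)=-1<\lambda(t)$. If both are principal, then $t''<s$ rules out the third case of~\eqref{eq:Veblen}, and the first two give the alternatives in~(D2).
\end{proof}

On the Veblen side, the required operations are a total variant of the recursive clause in~\cite[Proposition~3.10]{AFRW}.

\begin{proposition}[$\rca_0$]\label{prop:phi-closed}
The order $\varphi_{1+X}0$ is $(1+X)$-closed, for each linear order~$X$.
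\end{proposition}
\begin{proof}
Put $f_x(p,q)=\varphi_xr$ with $r=p\nsum q\nsum\varphi_00$. This is a Veblen term, since $r$ is equal to $\varphi_00$ or has several summands. Condition~(C1) holds by $p,q<r$ and~(V2), while (C2) follows from the second case of~\eqref{eq:Veblen}. For~(C3), let $w=\varphi_yt$ with $x<y$ and $p,q<w$. All summands of $p$ and $q$ lie below~$w$. So does $\varphi_00$, by $0\leq x<y$ and the first case of~\eqref{eq:Veblen}. We get $r<w$, and the same case yields $\varphi_xr<w$.
\end{proof}

It remains to find operations on the Ackermann side. The factor $\mathbb N$ provides the room that we need in order to round up.

\begin{proposition}[$\rca_0$]\label{prop:A-closed}
The order $\widehat A(Z\times\mathbb N)$ is $Z$-closed, for each linear order~$Z$.
\end{proposition}
\begin{proof}
We write an entry $((y,n),s)$ as $(y,n,s)$ and call $y$ its height. Heights are weakly decreasing along a term. Fix $z\in Z$. For a term $t\neq 0$, let $t|_z$ be the initial segment that consists of the entries of height greater than~$z$. This is again a non-zero term, possibly~$1$. For non-zero terms $t$ and $w$ we have
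\begin{equation}\label{eq:cut}\tag{$\dag$}
t|_z<w=w|_z\quad\Rightarrow\quad t<w.
\end{equation}
Indeed, if $t|_z<w$ is decided at a position where both have an entry, then this position also decides $t<w$. Otherwise $w$ continues $t|_z$ with an entry of height greater than~$z$, whereas $t$ stops or continues with an entry of height at most~$z$.

Given terms $p$ and~$q$, put $t=\max\{p,q,1\}$ and write $t=u\cat v$ with $u=t|_z$. All heights in $v$ are at most~$z$. So there is a least $n\geq 1$ such that $(z,n)$ exceeds all indices of~$v$. We define
\begin{equation*}
f_z(p,q)=u\cat(z,n,0)\cat(z,0,q).
\end{equation*}
The indices of this sequence decrease strictly. Its initial segment $r=u\cat(z,n,0)$ is an Ackermann term because of $0<u$, and the choice of $n$ ensures $t<r$. Hence
\begin{equation*}
p,q\leq t<r<f_z(p,q).
\end{equation*}
Due to $q<r$, the sequence $f_z(p,q)$ is an Ackermann term as well, and (C1) holds. Let us also record $f_z(p,q)|_z=u$.

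For~(C2), assume $q<\tilde q$ and let $\tilde t,\tilde u,\tilde v,\tilde n$ be computed from $p$ and~$\tilde q$. We have $t\leq\tilde t$. This excludes $\tilde u<u$, which would give $\tilde t<u\leq t$ by~\eqref{eq:cut}. If $u<\tilde u$, then \eqref{eq:cut} yields $f_z(p,q)<\tilde u<f_z(p,\tilde q)$. If $u=\tilde u$, then $v\leq\tilde v$ holds lexicographically. This entails $n\leq\tilde n$, as the first index of each sequence (if any) is its largest. Together with $q<\tilde q$, we get $f_z(p,q)<f_z(p,\tilde q)$ again.

For~(C3), let $w$ be a value of $f_y$ with $y>z$. All entries of $w$ have height at least~$y$, so that $w=w|_z$. Given $p,q<w$, we can use $1<w$ to obtain $u\leq t<w$. Now \eqref{eq:cut} yields $f_z(p,q)<w$.
\end{proof}

The two theorems from the introduction are now immediate.

\begin{theorem}[$\rca_0+\isigma_2$]\label{thm:embeddings}
Each linear order~$X$ admits order embeddings
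\begin{equation*}
\overline A(X)\to\varphi_{1+X}0\to\overline A((2+X)\times\mathbb N).
\end{equation*}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:terms} it suffices to treat $\widehat A$ instead of~$\overline A$, which can be done in~$\rca_0$. For the first embedding, apply Lemma~\ref{lem:embedding} with $Z=1+X$, using Propositions~\ref{prop:decomposable}(a) and~\ref{prop:phi-closed}. For the second, apply it with $Z=2+X$, using Propositions~\ref{prop:decomposable}(b) and~\ref{prop:A-closed}.
\end{proof}

\begin{theorem}\label{thm:ATR}
Over $\rca_0+\isigma_2$, each of the following implies the others:
\begin{enumerate}[label=(\roman*)]
\item arithmetical transfinite recursion,
\item $\overline A(X)$ is well founded for every well order~$X$,
\item the extended Goodstein theorem for~$A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $A$ is a Goodstein dilator, Theorem~\ref{thm:Goodstein} shows that (ii) and~(iii) are equivalent. By~(V3) and the first embedding in Theorem~\ref{thm:embeddings}, statement~(i) implies~(ii). Finally, assume~(ii) and let $X$ be a well order. Then $(2+X)\times\mathbb N$ is a well order too: along a descending sequence, the first component would have to drop infinitely often, and a search for these drops would produce a descending sequence in~$X$. So $\overline A((2+X)\times\mathbb N)$ is well founded. By the second embedding, the same holds for $\varphi_{1+X}0$. Now (V3) gives~(i).
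\end{proof}

\end{document}
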